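\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par}

\begin{document}

\title[Lyapunov spectrum and regularity of invariant graphs]
{Lyapunov Spectrum and Regularity of Quasi-Periodic Invariant Graphs in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37J40; Secondary 37D25, 37E40}
\keywords{Conformally symplectic maps, invariant graphs, Lyapunov exponents, Greene's criterion}

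\begin{abstract}
We consider Lipschitz invariant graphs of $C^k$ diffeomorphisms of
$\T^d\times\R^d$, $k\ge2$, that multiply the symplectic form by
$\lambda\in(0,1]$. The dynamics on the graph is only assumed to be
topologically conjugate to a minimal translation, and for $\lambda=1$ the
graph is assumed to be Lagrangian. We prove, in every dimension, that the
Lyapunov exponents are $0$ and $\log\lambda$. For symplectic twist maps of
standard type, this gives one direction of Greene's criterion for continuous
tori. For $\lambda<1$, it gives a dichotomy: either the graph is a $C^k$
normally hyperbolic attractor, or it fails to be strictly differentiable at
almost every point for the invariant measure. In particular, $C^1$ implies
$C^k$. For twist maps of standard type, the second case occurs exactly when
the tangent and stable bundles collide. Finally, if $\lambda<1$ and the
conjugacy and its inverse are H\"older continuous, the graph is an attractor.
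It is $C^k$ as soon as $k\ge3$ and the product of the H\"older exponents
exceeds $1/3$. No smallness or arithmetic condition is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $d\ge1$ and $k\in\{2,3,\dots,\infty\}$. We consider $C^k$
diffeomorphisms $f$ of $\T^d\times\R^d$ such that
\begin{equation}\label{eq:cs}
 f^*\Omega=\lambda\Omega,\qquad 0<\lambda\le1,
\end{equation}
where $\Omega=\sum dx_i\wedge dy_i$. The main examples are the twist maps of
standard type
\begin{equation}\label{eq:twist}
 f(x,y)=\bigl(x+\alpha+\lambda y+D\Phi(x),\ \lambda y+D\Phi(x)\bigr),
 \qquad \Phi\in C^{k+1}(\T^d,\R).
\end{equation}
Throughout the paper,
\[
 \Gamma=\{(x,\psi(x)):x\in\T^d\},\qquad f(\Gamma)=\Gamma,
\]
is an invariant graph with $\psi$ Lipschitz, and $g$ is the induced
bi-Lipschitz homeomorphism of $\T^d$. For the maps \eqref{eq:twist}, every
continuous invariant Lagrangian graph is of this kind
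(Lemma~\ref{lem:convex}). We call $\Gamma$ \emph{quasi-periodic}, with
frequency $\omega$, if there is a homeomorphism $h$ of $\T^d$ such that
\begin{equation}\label{eq:conj}
 g(h(\theta))=h(\theta+\omega)
\end{equation}
and the translation by $\omega$ is minimal. After composing with an
automorphism of the torus, we may assume that $h$ is homotopic to the
identity. No further regularity of $h$ is required.

When $h$ is a diffeomorphism, as it is for KAM tori, the dynamics near
$\Gamma$ is well understood; see \cite{CCL} for $\lambda<1$. At the breakdown
of a torus the conjugacy is expected to be singular, and \eqref{eq:conj} can
no longer be differentiated. Two results are available in this situation when
$d=1$. Arnaud and Berger \cite{AB} proved that an irrational invariant curve
of a symplectic twist map has zero Lyapunov exponents. Kong, Massetti and Wang
\cite[Theorem~3]{KMW} proved that an irrational $C^1$ invariant graph of a
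dissipative $C^k$ twist map is $C^k$, and that Lipschitz graphs need not be
$C^1$. Both proofs depend on the dimension. In particular, the second one uses
$\int Dg^n=1$, whose analogue for $d\ge2$ controls only the sum of the
tangential exponents.

In the present paper we prove both statements for quasi-periodic graphs in
every dimension, and we describe the graphs that are not smooth.

\subsection{The Lyapunov spectrum}

Two distinct points $z,z'\in\Gamma$ form an \emph{asymptotic pair} if
$\dist(f^nz,f^nz')$ tends to zero exponentially, either as $n\to+\infty$ or as
$n\to-\infty$. We shall use the following hypothesis.
\begin{itemize}
\item[(H)] The map $f|_\Gamma$ has a unique invariant probability $\mu$, and
the points that belong to an asymptotic pair form a $\mu$-null set.
\end{itemize}
It holds whenever $g$ is semiconjugate to a minimal translation in such a way
that Lebesgue almost every point has a single preimage, because the two points
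of an asymptotic pair have the same image. Thus (H) holds for every
quasi-periodic graph. For $d=1$, it holds for every graph with irrational
rotation number, including Denjoy examples.

\begin{MainTheorem}[Lyapunov spectrum]\label{thm:spectrum}
Let $f$ satisfy \eqref{eq:cs}. If $\lambda=1$, assume that $\Gamma$ is
Lagrangian. Let $\mu$ be an ergodic probability on $\Gamma$ for which the
points that belong to an asymptotic pair form a null set.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\lambda=1$, all Lyapunov exponents of $\mu$ vanish.
\item If $\lambda<1$, the exponents are $0$ and $\log\lambda$, each with
multiplicity $d$. At $\mu$-almost every point the graph is differentiable, and
its tangent plane is the Oseledets space of the exponent $0$.
\item If \textup{(H)} holds, then $\Gamma$ is Lagrangian and
\begin{equation}\label{eq:subexp}
 \lim_{n\to+\infty}\frac1n\log\max_{z\in\Gamma}\|Df^n(z)\|=0.
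\end{equation}
\end{enumerate}
\end{MainTheorem}

In higher dimensions, the closest earlier result is due to Arnaud \cite{Arn},
who treated Lagrangian graphs of Tonelli flows under the assumption that the
conjugacy is bi-Lipschitz. Isotropy of smoother invariant submanifolds, under
entropy conditions, was proved in \cite{AF}. Quasi-periodicity cannot be
replaced by minimality; see Remark~\ref{rem:hyp}.

The idea of following an arc of $\Gamma$ through Lyapunov charts comes from
\cite{AB}. On a surface with a hyperbolic measure, the arc leaves each chart
through a stable or an unstable side. In our setting it may leave in a neutral
direction, and this gives no information. We therefore start from a very short
arc and use a window of times $[N,2N]$ in which its unstable part has reached
the size of the chart while its neutral part is still negligible. The window is
long enough for the ergodic theorem to apply.

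\subsection{Symplectic twist maps and Greene's criterion}

Greene \cite{Gre} proposed to detect an invariant circle through the
multipliers of the periodic orbits that approximate it. One direction of the
criterion says that, if the torus exists, these multipliers are subexponential
in the period. This was proved for smooth tori in \cite{FL,Mac,Tom}, with a
dissipative version in \cite{CCFL}, and for all irrational invariant curves in
\cite{AB}. Theorem~\ref{thm:spectrum} gives it for continuous quasi-periodic
Lagrangian graphs in every dimension. Minimizing orbits and strict
differentiability are defined in Section~\ref{sec:notation}.

\begin{MainTheorem}[Greene's criterion for continuous tori]\label{thm:greene}
Let $f$ be given by \eqref{eq:twist} with $\lambda=1$, and let $\Gamma$ be a
continuous invariant Lagrangian graph, quasi-periodic with frequency
$\omega\in\R^d$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
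\item Let $p_j/q_j\to\omega$, and let $\sigma_j$ be any multiplier of a
minimizing periodic orbit of type $(p_j,q_j)$. Then $|\sigma_j|^{1/q_j}\to1$.
\item The graph is strictly differentiable on a dense $G_\delta$ set of full
invariant measure.
\end{enumerate}
\end{MainTheorem}

\subsection{Regularity in the dissipative case}

For $\lambda<1$, write $E^c$ and $E^s$ for the Oseledets spaces of the
exponents $0$ and $\log\lambda$.

\begin{MainTheorem}[Regularity dichotomy]\label{thm:dichotomy}
Let $f$ satisfy \eqref{eq:cs} with $\lambda<1$, and assume \textup{(H)}.
Exactly one of the following holds.
\begin{itemize}[leftmargin=2.4em]
\item[\textup{(S)}] The graph is a normally hyperbolic attractor of class
$C^k$, and $\frac1n\log\Lip(g^{-n})\to0$.
\item[\textup{(C)}] At $\mu$-almost every point the graph is differentiable
but not strictly differentiable, and
$\frac1n\log\Lip(g^{-n})\to|\log\lambda|$.
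\end{itemize}
In particular, if $\psi$ is $C^1$, then it is $C^k$. If $\Gamma$ is
quasi-periodic and $f$ has the form \eqref{eq:twist}, then \textup{(C)} holds
if and only if the angle between $E^c$ and $E^s$ has $\mu$-essential infimum
zero.
\end{MainTheorem}

Thus a quasi-periodic graph that is $C^1$ on one nonempty open set is $C^k$
everywhere. The critical case (C) does occur. For $d=1$, analytic examples with
any $\lambda<1$ and any irrational rotation number are given by
\cite[Theorem~3(ii)]{KMW}. Their products with integrable maps of independent
frequencies give examples in every dimension.

Calleja and Figueras \cite{CF} observed numerically that, at the breakdown of a
circle of the dissipative standard map, the invariant bundles collide while the
exponents stay apart. Theorems~\ref{thm:spectrum} and~\ref{thm:dichotomy} show
that every nonsmooth quasi-periodic Lipschitz graph of a dissipative map
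\eqref{eq:twist} has these two properties.

The conjugacies computed at breakdown are H\"older continuous. Our last result
concerns this class.

\begin{MainTheorem}[H\"older conjugacies]\label{thm:holder}
Let $f$ satisfy \eqref{eq:cs} with $\lambda<1$, and let $\Gamma$ be
quasi-periodic. Suppose that $h$ and $h^{-1}$ are H\"older continuous, with
exponents $a,b\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The graph attracts a neighborhood uniformly and exponentially. Each orbit
in this neighborhood converges exponentially to an orbit on $\Gamma$.
\item If $k\ge3$ and $ab>1/3$, then \textup{(S)} holds.
\end{enumerate}
\end{MainTheorem}

For $d=1$, $k=\infty$ and Diophantine $\omega$, part (ii) and the
linearization theorem \cite{Yoc} give a gap: either $ab\le1/3$, or $h$ is a
$C^\infty$ diffeomorphism. For the critical circle map with golden rotation
number, the computed extreme scaling exponents of the invariant measure are
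$0.6326$ and $1.8980$ \cite{HJKPS}. Their ratio is $1/3$, so we expect the
threshold to be optimal, but we do not prove this. Nor do we settle the
question, left open in \cite{KMW}, of whether the analytic examples constructed
there have wandering intervals.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} contains the definitions and the results that we
quote. Theorem~\ref{thm:spectrum} is proved in Section~\ref{sec:spectrum} and
applied to symplectic twist maps in Section~\ref{sec:greene}.
Section~\ref{sec:regularity} proves Theorem~\ref{thm:dichotomy}, and
Section~\ref{sec:holder} proves Theorem~\ref{thm:holder}.

\section{Setting, notation and definitions}\label{sec:notation}

\subsection{Tangent cones}

The cylinder carries its flat metric, and all tangent spaces are identified
with $\R^{2d}$. We use the same letter for a map and its lift, and set
\[
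 f_z^n(v):=f^n(z+v)-f^n(z)\in\R^{2d}.
\]
The graph is \emph{Lagrangian} if $\psi\cdot dx$ is closed in the sense of
distributions. The letters $c,C$ denote positive constants that may change from
line to line.

For $z\in\Gamma$, the \emph{paratingent cone} $\mathcal P_z$ consists of all
limits of vectors $t_m(z_m-z_m')$, where $t_m>0$ and $z_m,z_m'\in\Gamma$ tend
to $z$. The \emph{contingent cone} $\mathcal C_z$ is defined in the same way
with $z_m'=z$. Both cone fields are invariant under $Df^{\pm1}$, and the set
$\{(z,v):v\in\mathcal P_z\}$ is closed. Since $\psi$ is Lipschitz, both cones
project onto the base $\R^d$.

The graph is differentiable at $z$ if and only if $\mathcal C_z$ lies in a
$d$-plane. It is \emph{strictly differentiable} at $z$ if $\mathcal P_z$ lies
in a $d$-plane. It is $C^1$ if and only if it is strictly differentiable
everywhere.

\subsection{Linear cocycles}

A matrix $T$ with $T^*\Omega=\nu\Omega$, $\nu>0$, can be written as
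\begin{equation}\label{eq:KAK}
 T=O_1\diag(S,\nu S^{-1})\,O_2,\qquad S=\diag(s_1,\dots,s_d),
\end{equation}
where $O_1,O_2$ are orthogonal and symplectic, and $s_1\ge\dots\ge s_{2d}$ are
the singular values of $T$. In particular, $s_ds_{d+1}=\nu$.

Let $\mu$ be ergodic on $\Gamma$, with Oseledets spaces $E^\chi$. We write
$E^s$, $E^c$, $E^u$ for the sums of those with negative, zero and positive
exponents, and $E^{cs}=E^c\oplus E^s$. Letting $n\to\pm\infty$ in
$|\Omega(v,w)|\le\lambda^{-n}|Df^nv|\,|Df^nw|$ gives
\begin{equation}\label{eq:pairing}
 \Omega(E^\chi,E^{\chi'})=0\quad\text{unless }\chi+\chi'=\log\lambda.
\end{equation}
Since $\Omega$ is nondegenerate, $\dim E^\chi=\dim E^{\log\lambda-\chi}$.

We use four standard results.
\begin{enumerate}[label=(T\arabic*),leftmargin=2.8em]
\item \cite{Fur} For a continuous linear cocycle $A^n$ over a uniquely ergodic
homeomorphism of a compact metric space, $\frac1n\log\max\|A^n\|$ converges to
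the top Lyapunov exponent.
\item \cite[Supplement, \S2]{KH} Let $\chi$ be the smallest positive exponent
of $\mu$, and let $\varepsilon>0$. On an invariant set of full measure there
are measurable norms $|\cdot|_z$ and a measurable function $\ell\ge1$ such
that, for $v=v^u+v^{cs}\in E^u_z\oplus E^{cs}_z$,
\begin{gather*}
 |v|\le|v|_z=\max\{|v^u|_z,|v^{cs}|_z\}\le\ell(z)|v|,\qquad
 \ell(f^{\pm1}z)\le e^\varepsilon\ell(z),\\
 |Df\,v^u|_{fz}\ge e^{\chi-\varepsilon}|v^u|_z,\qquad
 |Df\,v^{cs}|_{fz}\le e^{\varepsilon}|v^{cs}|_z.
\end{gather*}
\item \cite[Theorem~A]{BG} If $s_{d+1}(Df^n)/s_d(Df^n)\le C\tau^n$ on $\Gamma$
for some $\tau<1$ and all $n\ge0$, then $Df$ has a continuous dominated
splitting over $\Gamma$ into two bundles of dimension $d$.
\item \cite[Theorem~4.1]{HPS} Let $N$ be a compact invariant $C^1$ submanifold
of a $C^k$ diffeomorphism. Suppose that $\max\|Df^{\pm n}|_{TN}\|\le e^{o(n)}$
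and that the cocycle induced on the normal quotient bundle is uniformly
exponentially contracted. Then $N$ is $r$-normally hyperbolic for every $r$,
and hence it is an attractor of class $C^k$.
\end{enumerate}

\subsection{Twist maps of standard type}

For the map \eqref{eq:twist}, invariance of the graph gives
\begin{equation}\label{eq:g}
 g(x)=x+\alpha+\lambda\psi(x)+D\Phi(x),\qquad g^{-1}(x)=x-\alpha-\psi(x),
\end{equation}
and therefore the Herman--Mather formula
\begin{equation}\label{eq:HM}
 g(x)+\lambda g^{-1}(x)=(1+\lambda)x+(1-\lambda)\alpha+D\Phi(x).
\end{equation}
The next lemma is known; see \cite{Her89} and the discussion in \cite{KMW}.

\begin{Lemma}\label{lem:convex}
On a continuous invariant Lagrangian graph of \eqref{eq:twist}, we have
$g=\nabla V$ and $g^{-1}=\nabla V^*$, where $V$ is convex and $V^*$ is its
Legendre transform. The maps $g^{\pm1}$ and $\psi$ are Lipschitz. Wherever $Dg$
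exists, it is symmetric and satisfies $cI_d\le Dg\le CI_d$.
\end{Lemma}

\begin{proof}
By \eqref{eq:g}, $g=\nabla V$ for a superlinear $C^1$ function $V$. For each
$X$, the function $V(x)-X\cdot x$ has exactly one critical point, which must be
its minimum. Thus $V$ is convex and $\nabla V^*=g^{-1}$. By \eqref{eq:HM}, the
sum of the convex functions $V$ and $\lambda V^*$ has bounded Hessian, so both
have Lipschitz gradients. The remaining assertions follow.
\end{proof}

For $\lambda=1$, set $\mathcal S(x,X)=\frac12|X-x-\alpha|^2+\Phi(x)$. A
minimizer of $\sum_{i=0}^{q-1}\mathcal S(x_i,x_{i+1})$ among sequences with
$x_{i+q}=x_i+p$, where $p\in\Z^d$, defines a periodic orbit
$z_i=(x_i,x_i-x_{i-1}-\alpha)$. We call it a \emph{minimizing periodic orbit of
type $(p,q)$}. Its multipliers are the eigenvalues of $Df^q(z_0)$. In
Theorem~\ref{thm:greene}, the vector $\omega\in\R^d$ is chosen so that
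\eqref{eq:conj} holds for the lift \eqref{eq:g}.

\section{The Lyapunov spectrum}\label{sec:spectrum}

We first show that $\Gamma$ is tangent to $E^c$ almost everywhere. The proof of
Theorem~\ref{thm:spectrum}, which then follows from \eqref{eq:pairing},
concludes the section.

\subsection{Tangency to the neutral space}

The following proposition does not use \eqref{eq:cs}.

\begin{Proposition}\label{prop:tangent}
Let $\Gamma$ be an invariant Lipschitz graph of a $C^2$ diffeomorphism, and let
$\mu$ be ergodic on $\Gamma$. If the points that belong to an asymptotic pair
form a null set, then $\mathcal C_z\subset E^c_z$ for $\mu$-almost every $z$.
\end{Proposition}

\begin{proof}
It suffices to prove $\mathcal C_z\subset E^{cs}_z$ and then apply the result
to $f^{-1}$. We may assume that $E^u\ne\{0\}$. Apply (T2) with
$\varepsilon=\chi/100$.

\step{Step 1: Cone estimates.}
Set $r(z)=c_0/\ell(z)$, where $0<c_0<1/4$, and
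$K_z=\{v:|v^{cs}|_z\le|v^u|_z\}$. If $|v|_z\le r(z)$, Taylor's formula gives
\[
 |f_z(v)-Df(z)v|_{fz}\le C\ell(fz)|v|^2\le Ce^\varepsilon c_0|v|_z.
\]
We choose $c_0$ so small that, whenever $|v|_z\le r(z)$,
\begin{align}
 v\in K_z\ &\Longrightarrow\ f_z(v)\in K_{fz}\ \text{ and }\
 |f_z(v)|_{fz}\ge e^{\chi-2\varepsilon}|v|_z,\label{eq:cone1}\\
 f_z(v)\notin K_{fz}\ &\Longrightarrow\
 |f_z(v)|_{fz}\le e^{2\varepsilon}|v|_z.\label{eq:cone2}
\end{align}
For \eqref{eq:cone2}, note that the norm of a vector outside the cone is the
norm of its $E^{cs}$ component.

Choose $\ell_0$ so that $Y=\{\ell\le\ell_0\}$ has positive measure. For
$p\ge1$, let $Z_p$ be the compact set of $y\in\Gamma$ for which some
$y'\in\Gamma$ satisfies
\[
 \dist(y,y')\ge c_0\ell_0^{-2},\qquad
 \dist(f^{-i}y,f^{-i}y')\le e^{-\chi i/5}\quad(0\le i\le p).
\]
These sets decrease. By compactness, every point of $\bigcap_pZ_p$ belongs to
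an asymptotic pair. Hence we can fix $p$ with $\mu(Y\setminus Z_p)>0$. By the
ergodic theorem, there is an invariant set of full measure whose points $z$
have the following property:
\begin{equation}\label{eq:visit}
 \text{for every large $N$, there is $n\in[N,2N]$ with }
 f^nz\in Y\setminus Z_p.
\end{equation}
Suppose that such a point has a vector in $\mathcal C_z\setminus E^{cs}_z$. We
will contradict \eqref{eq:visit}.

\step{Step 2: A short arc and a window of times.}
After replacing $z$ by a forward iterate, we may assume that this vector lies
in the interior of $K_z$. There are then arbitrarily small nonzero
$v=(\xi,\eta)\in K_z$ with $z+v\in\Gamma$. Write $z=(x,\psi(x))$ and
$\rho=|v|_z$. The arc
\[
 \gamma(t)=\bigl(t\xi,\ \psi(x+t\xi)-\psi(x)\bigr),\qquad0\le t\le1,
\]
joins $0$ to $v$, and $z+\gamma(t)\in\Gamma$. Since $\psi$ is Lipschitz,
$|\gamma(t)|_z\le C_z\rho$, with $C_z$ independent of $v$.

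Abbreviate $|\cdot|_j=|\cdot|_{f^jz}$, $r_j=r(f^jz)$ and $K_j=K_{f^jz}$, so
that $r_0e^{-\varepsilon j}\le r_j<1$. Put
$N=\lceil2\chi^{-1}\log(1/\rho)\rceil$. If $\rho$ is small enough, every
$n\in[N,2N]$ satisfies
\begin{equation}\label{eq:window}
 e^{(\chi-2\varepsilon)n}\rho>1,\qquad
 C_z\rho\,e^{2\varepsilon n}\le e^{-\chi n/5}<\min_{0\le j\le n}r_j.
\end{equation}
Indeed, $e^{-\chi n/2}\le\rho\le e^{\chi/2}e^{-\chi n/4}$.

\step{Step 3: An orbit that leaves the charts at time $n$.}
Fix $n\in[N,2N]$, and consider the continuous function
\[
 m(t)=\max_{0\le j\le n}\frac{|f_z^j(\gamma(t))|_j}{r_j}.
\]
We have $m(0)=0$. Also $m(1)>1$, since otherwise \eqref{eq:cone1} and
\eqref{eq:window} would give $|f^n_z(v)|_n>1>r_n$. Choose $t$ with $m(t)=1$,
and put $w_j=f_z^j(\gamma(t))$. Then $f^jz+w_j\in\Gamma$ and
$|w_j|_j\le r_j$ for $0\le j\le n$.

If $w_j\notin K_j$, then $w_i\notin K_i$ for all $i\le j$, by
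\eqref{eq:cone1}. In that case \eqref{eq:cone2} and \eqref{eq:window} give
\begin{equation}\label{eq:outside}
 |w_j|_j\le e^{-\chi n/5}<r_j.
\end{equation}
If $w_j\in K_j$, then \eqref{eq:cone1} gives
\begin{equation}\label{eq:inside}
 |w_j|_j\le e^{-(\chi-2\varepsilon)(n-j)}r_n
 \le e^{-(\chi-3\varepsilon)(n-j)}r_j.
\end{equation}
The maximum defining $m(t)$ can therefore be attained only at $j=n$. Thus
$|w_n|_n=r_n$, and
\[
 c_0\,\ell(f^nz)^{-2}\le|w_n|<\tfrac14,\qquad
 |w_j|\le e^{-\chi(n-j)/5}\quad(0\le j\le n),
\]
where the last bound follows from \eqref{eq:outside} and \eqref{eq:inside}.

Consequently, if $N\ge p$, $n\in[N,2N]$ and $f^nz\in Y$, then $f^nz\in Z_p$.
Since $N\to\infty$ as $\rho\to0$, this contradicts \eqref{eq:visit}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectrum}}

Let $z=(x,\psi(x))$ be an Oseledets regular point with
$\mathcal C_z\subset E^c_z$.

\step{Step 1: The symplectic case.}
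The maps $\xi\mapsto(\psi(x+t\xi)-\psi(x))/t$ are uniformly Lipschitz. Along a
sequence $t\to0^+$, they converge locally uniformly to a Lipschitz map
$\psi_0$. The form $\psi_0\cdot d\xi$ is closed, and the graph of $\psi_0$ lies
in $\mathcal C_z$, hence in the linear space $E^c_z$. At Lebesgue almost every
$\xi$, its tangent plane is a Lagrangian subspace $\Pi\subset E^c_z$. By
\eqref{eq:pairing}, the space $E^s_z\oplus E^u_z$ is $\Omega$-orthogonal to
$\Pi$. It is therefore contained in $\Pi\subset E^c_z$, so it is trivial. This
proves (i).

\step{Step 2: The dissipative case.}
Since $\mathcal C_z$ projects onto $\R^d$, we have $\dim E^c_z\ge d$. If
$\lambda<1$, then $E^{\log\lambda}$ is a second Oseledets space of the same
dimension. Both have dimension $d$, and there are no others. The cone
$\mathcal C_z$ lies in the $d$-plane $E^c_z$, which proves (ii).

\step{Step 3: Uniform growth and the Lagrangian property.}
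Under (H), formula \eqref{eq:subexp} follows from (T1). In particular,
$\Lip(g^n)\le e^{o(n)}$. It remains to show that $\Gamma$ is Lagrangian when
$\lambda<1$ and $d\ge2$. Let $\beta$ be the pullback of $\Omega$ by
$x\mapsto(x,\psi(x))$. This bounded measurable form satisfies
$\beta=\lambda^n(g^{-n})^*\beta$ Lebesgue almost everywhere. All singular
values of $Dg^{-n}$ are at least $1/\Lip(g^n)$, so
\[
 |\beta|\le C\lambda^n\bigl\|\textstyle\bigwedge^2Dg^{-n}\bigr\|
 \le C\lambda^n\Lip(g^n)^{d-2}\,|\det Dg^{-n}|.
\]
Since $\int_{\T^d}|\det Dg^{-n}|\,dx=1$, integrating and letting $n\to\infty$
gives $\beta=0$. \qed

\begin{Remark}[The hypotheses]\label{rem:hyp}
Herman \cite{Her83} constructed minimal analytic diffeomorphisms $g$ of $\T^2$
with a positive Lyapunov exponent. The map
$(x,y)\mapsto(g(x),\lambda Dg(x)^{-T}y)$ satisfies \eqref{eq:cs} and preserves
the zero section. Thus minimality alone does not imply the conclusion of
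Theorem~\ref{thm:spectrum}. The theorem also fails for $C^1$ maps, already when
$d=1$ and (H) holds, by \cite[Theorem~7]{Wan}.
\end{Remark}

\section{Symplectic twist maps}\label{sec:greene}

Here $f$ is given by \eqref{eq:twist} with $\lambda=1$. By
Lemma~\ref{lem:convex}, Theorem~\ref{thm:spectrum} applies to $\Gamma$. We pass
from zero exponents to Theorem~\ref{thm:greene} along the lines of \cite{AB},
using the action for part (i) and the Green bundles for part (ii).

\begin{proof}[Proof of Theorem~\ref{thm:greene}]
\leavevmode

\step{Step 1: Minimizing orbits concentrate on the graph.}
Write $\psi=\mathbf c+\nabla u$, with $\mathbf c\in\R^d$ and $u$ periodic. By
Lemma~\ref{lem:convex}, the function $\mathcal D(x,X)=V(x)+V^*(X)-x\cdot X$
satisfies
\[
 c\,|X-g(x)|^2\le\mathcal D(x,X)\le C|X-g(x)|^2.
\]
Integration of \eqref{eq:g} gives
\[
 \mathcal D(x,X)=\mathcal S(x,X)-\mathbf c\cdot(X-x)+u(x)-u(X)+\text{const}.
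\]
Hence $\sum\mathcal S$ and $\sum\mathcal D$ have the same minimizers among
sequences of a given type.

The sequence $x_i'=h(ip_j/q_j)$ has type $(p_j,q_j)$. By \eqref{eq:conj} and
uniform continuity of $h$, we have $\max_i|x'_{i+1}-g(x'_i)|\to0$ as
$j\to\infty$. For a minimizer $(x_i)$, the mean of $|x_{i+1}-g(x_i)|^2$ over a
period therefore tends to zero. The point $z_i=(x_i,y_i)$ satisfies
$y_i-\psi(x_i)=g^{-1}(x_i)-x_{i-1}$. It follows that the proportion of the
orbit lying outside any given neighborhood of $\Gamma$ tends to zero.

\step{Step 2: The multipliers.}
For each $m\ge1$, subadditivity gives
\[
 \frac1{q_j}\log|\sigma_j|
 \le\frac1{q_j}\sum_{i=0}^{q_j-1}\frac1m\log\|Df^m(z_i)\|.
\]
The function $\log\|Df^m\|$ is bounded and continuous on the cylinder. By
Step~1, the upper limit of the right-hand side is at most
$\frac1m\log\max_\Gamma\|Df^m\|$. This tends to zero as $m\to\infty$, by
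\eqref{eq:subexp}. Since $1/\sigma_j$ is also a multiplier, (i) follows.

\step{Step 3: The Green bundles coincide.}
Set $A=Dg$ and $B=2I_d+D^2\Phi$. By \eqref{eq:HM}, Lebesgue almost everywhere,
\begin{equation}\label{eq:riccati}
 A(x)+A(g^{-1}x)^{-1}=B(x).
\end{equation}
Starting from $A_0^+=B$ and $A_0^-=0$, define
\[
 A^+_{n+1}(x)=B(x)-A_n^+(g^{-1}x)^{-1},\qquad
 A^-_{n+1}(x)=\bigl(B(gx)-A_n^-(gx)\bigr)^{-1}.
\]
Inversion reverses the order of positive definite matrices. By induction, using
\eqref{eq:riccati} and $cI_d\le A\le CI_d$, these symmetric matrix fields are
well defined and continuous, and
\[
 A_n^-\le A_{n+1}^-\le A\le A_{n+1}^+\le A_n^+
\]
Lebesgue almost everywhere. Their pointwise limits $A^-\le A^+$ are bounded and
uniformly positive, and they satisfy \eqref{eq:riccati} everywhere.

It follows that each solution of $\xi_{i+1}=A^\pm(g^ix)\xi_i$ defines an orbit
$(\xi_i,\xi_i-\xi_{i-1})$ of $Df$. All exponents vanish, so
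$\int\log\det A^\pm\,d\mu=0$. Since $A^-\le A^+$, the set
\[
 \{A^+=A^-\}=\Bigl\{\inf_n\operatorname{tr}(A_n^+-A_n^-)=0\Bigr\}
\]
has full $\mu$-measure. It is a $G_\delta$ set, and it is dense because $\mu$
has full support. At each of its points, the continuous bounds
$A_n^-\le Dg\le A_n^+$ show that the essential oscillation of $Dg$ on small
balls tends to zero. Hence $g$, and therefore $\psi$, is strictly
differentiable there.
\end{proof}

\section{Regularity in the dissipative case}\label{sec:regularity}

From now on $\lambda<1$. We obtain the dichotomy by applying
Theorem~\ref{thm:spectrum} to the paratingent cones. We then give a criterion
for smoothness in terms of singular values and use it to study the angle
between the bundles.

\subsection{The dichotomy}

\begin{Proposition}\label{prop:dichotomy}
Assume \textup{(H)}. Either \textup{(S)} holds, or
$\mathcal P_z\cap E^s_z\ne\{0\}$ for $\mu$-almost every $z$. In the second case
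\textup{(C)} holds.
\end{Proposition}

\begin{proof}
The differential induces a homeomorphism of the compact set
\[
 \Sigma=\{(z,v):z\in\Gamma,\ v\in\mathcal P_z,\ |v|=1\}.
\]
The Birkhoff sums of the continuous function $\varphi(z,v)=\log|Df(z)v|$ are
$\log|Df^n(z)v|$. Every invariant probability on $\Sigma$ projects to $\mu$.

Suppose first that $\int\varphi\,d\nu=0$ for every ergodic probability $\nu$ on
$\Sigma$. Then $\frac1n\log|Df^n(z)v|\to0$ uniformly on $\Sigma$ as
$n\to\pm\infty$. For $v,w\in\mathcal P_z$, we obtain
\[
 |\Omega(v,w)|\le\lambda^n|Df^{-n}v|\,|Df^{-n}w|\longrightarrow0.
\]
Thus $\mathcal P_z$ spans an isotropic space, of dimension at most $d$, for
\emph{every} $z\in\Gamma$. The graph is therefore $C^1$ and Lagrangian, and its
tangent cocycle and the inverse cocycle grow subexponentially. The form
$\Omega$ identifies the normal quotient bundle with $T^*\Gamma$, and the normal
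cocycle with $\lambda^n(Df^n|_{T\Gamma})^{-T}$. Its norm is at most
$\lambda^ne^{o(n)}$, so (T4) gives (S).

Otherwise, choose an ergodic $\nu$ with $\int\varphi\,d\nu\ne0$. For
$\nu$-almost every $(z,v)$, this integral is the Lyapunov exponent of $v$. By
Theorem~\ref{thm:spectrum}, it equals $\log\lambda$ and $v\in E^s_z$. Hence,
for $\mu$-almost every $z$, the cone $\mathcal P_z$ contains both the tangent
plane $E^c_z$ and a unit vector $v\in E^s_z$. The graph is not strictly
differentiable at such a point. Since $v$ is a limit of normalized chords,
\[
 \frac c{|Df^n(z)v|}\le\Lip(g^{-n})\le C\max_\Gamma\|Df^{-n}\|
 =C\lambda^{-n}\max_\Gamma\|Df^n\|.
\]
Both outer terms are $\lambda^{-n}e^{o(n)}$, which proves (C).
\end{proof}

The mechanism in the next lemma is the one used by Bonatti and Crovisier
\cite{BC} for partially hyperbolic sets without strong connections.

\begin{Lemma}\label{lem:gap}
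Let $\Gamma$ be quasi-periodic. Suppose that, for some $\tau<1$,
\begin{equation}\label{eq:gap}
 \lambda^n\,s_d(Df^n(z))^{-2}\le C\tau^n\qquad(z\in\Gamma,\ n\ge0).
\end{equation}
Then \textup{(S)} holds.
\end{Lemma}

\begin{proof}
By \eqref{eq:KAK} and (T3), there is a continuous dominated splitting over
$\Gamma$. Its dominated bundle $F$ agrees with $E^s$ almost everywhere, and is
uniformly contracted by (T1). Hence there are $m\ge1$, $\eta>0$ and a cone
field around $F$ with the following property. If a chord of $\Gamma$ lies in
the cone and has length at most $\eta$, then its image under $f^{-m}$ lies in
the cone and is at least twice as long. The length grows by a factor of at most
some constant $C_1$.

If (S) fails, Proposition~\ref{prop:dichotomy} gives arbitrarily short chords
in the cone. Iterate each of them by $f^{-m}$ until its length lies in
$[\eta/C_1,\eta]$. The number of iterations tends to infinity. A limit of the
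resulting pairs consists of distinct points $z,z'\in\Gamma$ with
$\dist(f^{mj}z,f^{mj}z')\le2^{-j}\eta$ for all $j\ge0$. This contradicts
\eqref{eq:conj}.
\end{proof}

\subsection{Collision of the bundles}

\begin{Proposition}\label{prop:angle}
Let $f$ be given by \eqref{eq:twist}, and let $\Gamma$ be quasi-periodic. If
the angle between $E^c$ and $E^s$ has positive $\mu$-essential infimum, then
\textup{(S)} holds.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:spectrum}, the graph is Lagrangian, and $\psi$ is
differentiable along $\mu$-almost every orbit. On such an orbit, put
$A_n=Dg(g^nx)$ and $P_n=A_{n-1}\cdots A_0$. By Lemma~\ref{lem:convex}, the
matrices $A_n$ are symmetric and $cI_d\le A_n\le CI_d$.

Represent a tangent vector $(\xi,\eta)$ by $\xi$ and $\zeta=\eta-D\psi\,\xi$.
This change of coordinates and its inverse are uniformly bounded, and
$E^c=\{\zeta=0\}$. By \eqref{eq:g}, the differential becomes
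\[
 \xi_{n+1}=A_n\xi_n+\lambda\zeta_n,\qquad\zeta_{n+1}=\lambda A_n^{-1}\zeta_n.
\]
Symmetry gives $\zeta_n=\lambda^nP_n^{-T}\zeta_0$, and hence
\[
 P_n^{-1}\xi_n=\xi_0+\sum_{j=0}^{n-1}\lambda^{j+1}
 P_j^{-1}A_j^{-1}P_j^{-T}\zeta_0.
\]
For each $\zeta_0$ there is a unique $\xi_0$ with $(\xi_0,\zeta_0)\in E^s$. For
this vector the left-hand side tends to zero, because $\|P_n^{-1}\|=e^{o(n)}$.
The bound on the angle gives $|\xi_0|\le C|\zeta_0|$. Taking the scalar product
with $\zeta_0$, we find a constant $K>1$ such that, almost everywhere,
\[
 |\zeta|^2\le q_x(\zeta):=\sum_{j\ge0}\lambda^j|P_j^{-T}\zeta|^2\le K|\zeta|^2.
\]
Moreover,
\[
 \lambda\,q_{gx}(A_0^{-1}\zeta)=q_x(\zeta)-|\zeta|^2\le(1-K^{-1})\,q_x(\zeta).
\]
Iteration gives $\lambda^n\|P_n^{-1}\|^2\le K(1-K^{-1})^n$. Since
$s_d(Df^n)\ge c\,\|P_n^{-1}\|^{-1}$, estimate \eqref{eq:gap} holds at
$\mu$-almost every point, with uniform constants. Its left-hand side is
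continuous and $\mu$ has full support, so it holds everywhere.
Lemma~\ref{lem:gap} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The two alternatives exclude each other, and Proposition~\ref{prop:dichotomy}
shows that one of them holds. In case (S), the bundles $E^c$ and $E^s$ extend
to a continuous splitting, so their angle is bounded below.
Proposition~\ref{prop:angle} gives the converse.
\end{proof}

\begin{Remark}[General dissipative maps]
For the implication from $C^1$ to $C^k$, condition \eqref{eq:cs} can be
replaced by $\|\bigwedge^{d+1}Df\|<1$ on $\Gamma$. Indeed, if $\Gamma$ is $C^1$
and satisfies (H), Proposition~\ref{prop:tangent} shows that its $d$ tangential
exponents vanish. Any $d+1$ exponents have negative sum, so all the others are
negative. Then (T1) and (T4) apply. For $d=1$, this recovers
\cite[Theorem~3(i)]{KMW}.
\end{Remark}

\section{H\"older conjugacies}\label{sec:holder}

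We work under the hypotheses of Theorem~\ref{thm:holder} and put $\kappa=ab$.
Translations are isometries, so there is a constant $H$ such that
\begin{equation}\label{eq:holder}
 \dist(f^jz,f^jz')\le H\dist(z,z')^\kappa\qquad(z,z'\in\Gamma,\ j\in\Z).
\end{equation}
We first show that, after an orbit segment along which $d$-volumes are almost
preserved, the graph is exponentially close to a smooth disc. Both parts of the
theorem follow from this.

\subsection{Good orbit segments}

Set $J_n(z)=\log\|\bigwedge^dDf^n(z)\|$. This sequence is subadditive along
orbits, and $\max_\Gamma J_n\le o(n)$ by \eqref{eq:subexp}. Fix an integer
$L\ge1$ and a number $\delta$ with $0<\delta<\kappa|\log\lambda|/9$; they will
be specified later. We write
\[
 Q=e^{\delta n},
\]
and call $z\in\Gamma$ \emph{$n$-good} if $J_n(z)\ge-\delta n$. All statements
below hold for $n$ sufficiently large, uniformly in $z$.

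\begin{Lemma}\label{lem:derivatives}
If $\dist(p,\Gamma)\le Q^{-1}$, then $\|D^if^j(p)\|\le Q$ for $0\le j\le Ln$
and $1\le i\le\min\{k,3\}$.
\end{Lemma}

\begin{proof}
Put $\varepsilon=\delta/(4L)$. By \eqref{eq:subexp}, there is $m$ such that
$\|Df^m\|\le e^{\varepsilon m}$ on a neighborhood of $\Gamma$. By induction,
the orbit of $p$ stays within distance $CQ^{-3/4}$ of $\Gamma$ up to time $Ln$.
On each subsegment of length $j$, the first derivative is at most
$Ce^{\varepsilon j}$. By the chain rule, the second and third derivatives are
at most $Cj^2e^{3\varepsilon j}\le Q$.
\end{proof}

\begin{Lemma}\label{lem:disc}
Let $z$ be $n$-good. There are orthonormal coordinates
$(U,W)\in\R^d\times\R^d$ centered at $f^nz$ and a $1$-Lipschitz $C^k$ function
$G$ on $\{|U|\le Q^{-7}\}$, with $G(0)=0$ and $DG(0)=0$, such that the
following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
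\item If $\dist(p,z)\le Q^{-10/\kappa}$, the coordinates of $f^np$ satisfy
$|U|\le Q^{-9/\kappa}$ and $|W-G(U)|\le\lambda^n$.
\item For each $U$ with $|U|\le Q^{-9/\kappa}$, there is a point $(U,W)$ of
$\Gamma$ with $|W-G(U)|\le\lambda^n$.
\item If $k\ge3$, then $\|D^2G\|,\|D^3G\|\le Q^{14}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\leavevmode

\step{Step 1: Construction of the disc.}
By \eqref{eq:KAK}, there are orthonormal symplectic coordinates $v=(u,w)$ at
$z$ and $(U,W)$ at $f^nz$ in which $Df^n(z)=\diag(S,\lambda^nS^{-1})$. Since
$\det S\ge Q^{-1}$ and $\|S\|\le e^{o(n)}$, we have $\|S^{-1}\|\le Q^2$. By
Lemma~\ref{lem:derivatives}, the differential of $f_z^n$ differs from its value
at $0$ by at most $Q^{-3}$ on the ball $|v|\le Q^{-4}$.

On this ball, $\Theta(u,w)=(U(u,w),w)$ is therefore a diffeomorphism onto its
image, with $\|D\Theta^{-1}\|\le2Q^2$. The image contains the ball of radius
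$Q^{-6}/2$. On the latter ball, set
\[
 \widehat G=W\circ\Theta^{-1},\qquad G(U)=\widehat G(U,0).
\]
Then $DG=W_uU_u^{-1}$ vanishes at $0$ and has norm at most $2Q^{-1}$. If
$k\ge3$, the chain rule gives $\|D^2\Theta^{-1}\|\le CQ^7$ and
$\|D^3\Theta^{-1}\|\le CQ^{12}$, and (c) follows.

Condition \eqref{eq:cs} gives $U_u^TW_u=W_u^TU_u$ and
$U_u^TW_w-W_u^TU_w=\lambda^nI_d$. Consequently,
\[
 \partial_w\widehat G=W_w-W_uU_u^{-1}U_w=\lambda^nU_u^{-T},
\]
whose norm is at most $2\lambda^nQ^2$. We obtain
\begin{equation}\label{eq:thin}
 |v|\le Q^{-8}\quad\Longrightarrow\quad
 |U(v)|\le Q|v|,\qquad|W(v)-G(U(v))|\le\lambda^n.
\end{equation}
This proves (a).

\step{Step 2: The graph covers the disc.}
Write $f^nz=(x_1,\psi(x_1))$ and $\sigma=4Q^{-9/\kappa}$. For
$|\xi|\le\sigma$, let $\Psi(\xi)$ be the $U$ coordinate of the point of
$\Gamma$ above $x_1+\xi$. By \eqref{eq:holder}, the preimage of this point
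under $f^n$ lies within $C\sigma^\kappa\le Q^{-8}$ of $z$. Thus \eqref{eq:thin}
applies to it, and
\[
 |\xi-\xi'|\le2|\Psi(\xi)-\Psi(\xi')|+2\lambda^n.
\]
Our choice of $\delta$ gives $\lambda^n<\sigma/4$. Hence the homotopy
\[
 \Psi_t(\xi)=\Psi\Bigl(\frac{\xi}{1+t}\Bigr)-\Psi\Bigl(\frac{-t\xi}{1+t}\Bigr),
 \qquad0\le t\le1,
\]
satisfies $|\Psi_t(\xi)|>\sigma/4$ when $|\xi|=\sigma$. We have $\Psi_0=\Psi$,
and $\Psi_1$ is odd. By Borsuk's theorem, $\Psi$ has odd degree over every $U$
with $|U|\le\sigma/4$. Each such $U$ is attained, which proves (b).
\end{proof}

\subsection{Attraction}

\begin{proof}[Proof of Theorem~\ref{thm:holder}\textup{(i)}]
Choose $B=12/\kappa^2$, $L\ge Bd+1$ and $\delta<|\log\lambda|/(2B+2)$. Put
$\rho_n=Q^{-B}=e^{-B\delta n}$. We claim that
\begin{equation}\label{eq:attract}
 \dist(p,\Gamma)\le\rho_n\quad\Longrightarrow\quad
 \dist(f^{Ln}p,\Gamma)\le\rho_{2n}.
\end{equation}

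Let $z=(x,\psi(x))$ be a point of $\Gamma$ nearest to $p$, and let
$\Delta\subset\T^d$ be the ball of radius $\rho_n$ about $g^{Ln}x$. The
integral of $|\det Dg^{Ln}|$ over $g^{-Ln}\Delta$ is the volume of $\Delta$.
Since $g^{-Ln}\Delta$ has volume at most one, it contains a point of
differentiability of $\psi$ at which $|\det Dg^{Ln}|\ge c\rho_n^d$. The point
$z'\in\Gamma$ above it satisfies
\[
 \sum_{i=0}^{L-1}J_n(f^{in}z')\ge J_{Ln}(z')\ge-(Bd+1)\delta n.
\]
Hence $f^{in}z'$ is $n$-good for some $i<L$. By Lemma~\ref{lem:derivatives} and
\eqref{eq:holder},
\[
 \dist(f^{in}p,f^{in}z')\le Q\rho_n+C\rho_n^\kappa\le Q^{-10/\kappa}.
\]
Parts (a) and (b) of Lemma~\ref{lem:disc} give
$\dist(f^{(i+1)n}p,\Gamma)\le2\lambda^n$. Therefore
$\dist(f^{Ln}p,\Gamma)\le2Q\lambda^n\le\rho_{2n}$, which is \eqref{eq:attract}.
At the intermediate times, the distance is at most $Q\rho_n$.

Applying \eqref{eq:attract} with $n,2n,4n,\dots$ gives
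$\dist(f^jp,\Gamma)\le Ce^{-cj}$, uniformly for $p$ near $\Gamma$. Let
$z_j\in\Gamma$ be nearest to $f^jp$. Then $\dist(z_{j+1},fz_j)\le Ce^{-cj}$, so
\eqref{eq:holder} gives
\[
 \dist(f^{m-j-1}z_{j+1},f^{m-j}z_j)\le Ce^{-c\kappa j}\qquad(m\in\Z).
\]
Thus $f^{-j}z_j$ converges to a point $z_*\in\Gamma$. Summing over $j\ge m$
gives $\dist(f^mp,f^mz_*)\le Ce^{-c\kappa m}$.
\end{proof}

\subsection{The threshold $1/3$}

A strongly contracted direction tangent to the disc of Lemma~\ref{lem:disc}
behaves like a critical point. The quadratic term cancels between two symmetric
points, so their distance is at least cubed. This is incompatible with
\eqref{eq:holder} when $\kappa>1/3$.

\begin{proof}[Proof of Theorem~\ref{thm:holder}\textup{(ii)}]
Choose
\[
 B>\max\Bigl\{\frac9\kappa,\frac{16}{3\kappa-1}\Bigr\},\qquad
 L\ge2Bd,\qquad\delta<\frac{|\log\lambda|}{4Bd+4}.
\]
Put $r=Q^{-B}$, so that $\lambda^n\le r^3$.

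\step{Step 1: No strong contraction after a good segment.}
Let $z$ be $n$-good, and use the coordinates of Lemma~\ref{lem:disc}. We claim
that every unit vector $e\in\R^d$ satisfies
\begin{equation}\label{eq:nocritical}
 |Df^{Ln}(f^nz)(e,0)|\ge r^2.
\end{equation}
Suppose that this fails, and let $\gamma(t)$ be the image of the point
$(te,G(te))$ under $f^{Ln}$. Then $|\gamma'(0)|<r^2$. By
Lemmas~\ref{lem:derivatives} and~\ref{lem:disc}(c), we have
$|\gamma'''(t)|\le CQ^{15}$ for $|t|\le r$. Taylor's formula gives
\[
 |\gamma(r)-\gamma(-r)|\le2r^3+CQ^{15}r^3.
\]
Lemma~\ref{lem:disc}(b) provides points $z^\pm\in\Gamma$ with $U=\pm re$, at
distance at most $\lambda^n$ from $(\pm re,G(\pm re))$. They satisfy
\[
 \dist(z^+,z^-)\ge2r,\qquad\dist(f^{Ln}z^+,f^{Ln}z^-)\le Q^{16}r^3.
\]
Now \eqref{eq:holder}, with $j=-Ln$, gives $2r\le HQ^{16}r^{3\kappa}$. This is
false for large $n$, because $B(3\kappa-1)>16$.

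\step{Step 2: Good segments recur.}
By \eqref{eq:nocritical} and subadditivity,
\[
 \sum_{i=1}^{L}J_n(f^{in}z)\ge J_{Ln}(f^nz)\ge-2Bd\,\delta n.
\]
Since $L\ge2Bd$, one of the points $f^nz,\dots,f^{Ln}z$ is again $n$-good.
Since $\max_\Gamma J_n\le o(n)$, every term of the sum is at least
$-(2Bd+1)\delta n$. By induction,
\[
 J_n(f^{in}z)\ge-(2Bd+1)\delta n\qquad\text{for all }i\ge1.
\]

\step{Step 3: Conclusion.}
By Theorem~\ref{thm:spectrum}, a $\mu$-typical point is $n$-good for every
large $n$. The translation by $n\omega$ is minimal, so the forward $f^n$-orbit
of this point is dense in $\Gamma$. Step~2 and continuity give
$J_n\ge-(2Bd+1)\delta n$ on all of $\Gamma$. Together with \eqref{eq:subexp},
this yields
\[
 s_d(Df^n(z))\ge e^{-(2Bd+2)\delta n}\qquad(z\in\Gamma)
\]
for every large $n$. Hence \eqref{eq:gap} holds with
$\tau=\lambda e^{(4Bd+4)\delta}<1$, and Lemma~\ref{lem:gap} gives (S).
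\end{proof}

\end{document}
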